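\documentclass[number, 1p]{elsarticle}
\usepackage{amsmath, amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newproof{pf}{Proof}

\begin{document}
\title{On shift equivalence of $E_0$-semigroups with arbitrarily small lag}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Tsirelson, Powers, Jankowski and others have constructed uncountably many
cocycle conjugacy classes of $E_0$-semigroups. We show that all differences
between such classes disappear once an arbitrarily short time lag is allowed.
If $\alpha$ and $\beta$ are any two proper $E_0$-semigroups of $B(H)$, of any
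types, and $\epsilon>0$, then there is an invariant type I factor containing
$\alpha_\epsilon(B(H))$ on which $\alpha$ is cocycle conjugate to $\beta$. For
spatial semigroups in standard form we obtain conjugacy. The reason is an
analogue of Ornstein's theorem: the translation flows of any two nontrivial
continuous tensor products are conjugate by a map of arbitrarily short range.
We also determine which $E_0$-semigroups of general factors belong to this
single class. It includes the space translations of the wedge algebra in every
two-dimensional quantum field theory with the split property for wedges and a
parity or time reversal symmetry.
\end{abstract}
\maketitle

\section{Introduction}
In this paper Hilbert spaces are separable, inner products $(\ ,\ )$ are linear
in the second variable, and von Neumann algebras have separable preduals. The
following irreversible counterpart of a one-parameter automorphism group was
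introduced by Powers in \cite{powersindex}.

\begin{defn}
An \emph{$E_0$-semigroup} of a factor $M$ is a semigroup
$\alpha=\{\alpha_t\}_{t\geq0}$ of normal unital $*$-endomorphisms of $M$, with
$\alpha_0$ the identity, such that $t\mapsto\alpha_t(A)$ is $\sigma$-weakly
continuous for each $A\in M$. It is \emph{proper} if $\alpha_t(M)\neq M$ for
$t>0$. A \emph{cocycle perturbation} of $\alpha$ is a semigroup
$\mathrm{Ad}\,u_t\circ\alpha_t$, where the unitaries $u_t\in M$ are strongly
continuous in $t$ and $u_{s+t}=u_s\alpha_s(u_t)$. Two $E_0$-semigroups are
\emph{conjugate} if a $*$-isomorphism intertwines them, and \emph{cocycle
conjugate} if one is conjugate to a cocycle perturbation of the other.
\end{defn}

The central problem of the subject has been to find all $E_0$-semigroups of
$B(H)$ and to understand how they are related to the basic examples, the CCR
flows. Arveson showed in \cite{arvfock} that the product system is a complete
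invariant for cocycle conjugacy, and that the CCR flows account for all proper
semigroups of type I. Powers found semigroups of types III and II in
\cite{typeIII} and \cite{typeII}. Tsirelson obtained uncountably many of each
in \cite{tsirelson}, and further large families appear in \cite{liebscher},
\cite{izumi} and \cite{floricel}. Powers' theory of $CP$-flows \cite{cpflows}
constructs all spatial semigroups. Within that theory, Jankowski
\cite{jankowski} distinguished uncountably many type II$_0$ semigroups induced
by boundary weight doubles, and the $q$-pure semigroups coming from $CP$-flows
over finite-dimensional spaces were classified in \cite{jmp}.

All of these results concern the sharp division of $B(H)$ into a future
$\alpha_t(B(H))$ and a past $\alpha_t(B(H))'$. We ask how much of the
classification remains if the moment of division is known only to within
$\epsilon$. The appropriate notion is borrowed from Williams' work on
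subshifts \cite{williams}.

\begin{defn}\label{shift}
Let $\alpha$ and $\beta$ be $E_0$-semigroups of factors $M$ and $N$. They are
\emph{shift equivalent with lag $\epsilon$} if there are normal unital
$*$-homomorphisms $\sigma:N\to M$ and $\tau:M\to N$, each intertwining the two
semigroups, such that $\sigma\circ\tau=\alpha_\epsilon$ and
$\tau\circ\sigma=\beta_\epsilon$.
\end{defn}

Identifying $N$ with $\sigma(N)$, we see that this symmetric condition says
that $\beta$ is conjugate to the restriction of $\alpha$ to an invariant
subfactor $N$ with
$$\alpha_\epsilon(M)\subset N\subset M.$$
Shift equivalence with lag zero is conjugacy.

Our main result is that no cocycle conjugacy invariant survives a positive lag.
\emph{If $\alpha$ and $\beta$ are any proper $E_0$-semigroups of type I
factors, then for every $\epsilon>0$, $\alpha$ is shift equivalent with lag
$\epsilon$ to a cocycle perturbation of $\beta$. If both are spatial and in
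standard form, no perturbation is needed} (Theorem \ref{main}). In particular,
every nontrivial cocycle conjugacy class, including those of type III and those
induced by boundary weight doubles, is obtained by restricting the CCR flow of
rank one to such a subfactor. By the examples above, $\epsilon$ cannot be taken
to be zero.

We deduce this from an isomorphism theorem for the local algebras
$\alpha_s(M)\cap\alpha_t(M)'$. The systems of local algebras of any two proper
$E_0$-semigroups of $B(H)$ are isomorphic by a map which commutes with
translations and which, together with its inverse, moves supports by at most
$\epsilon$ (Theorem \ref{ornstein}). This may be compared with Ornstein's
theorem \cite{ornstein} that all Bernoulli flows of infinite entropy are
isomorphic.

The method is not confined to type I factors. In Theorem \ref{general} we give
a necessary and sufficient condition for an $E_0$-semigroup of an arbitrary
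factor to be shift equivalent, with every positive lag, to one of $B(H)$. This
applies to two-dimensional quantum field theories with the split property for
wedges and a parity or time reversal symmetry. For these, the intermediate type
I factors can be chosen to be nested under \emph{all} space translations, so
that the Hilbert space of the theory becomes a continuous tensor product
(Corollary \ref{qft}).

The proof has two parts. We show that the local algebras absorb those of Fock
space as a tensor factor (Theorem \ref{absorb}). We then show that any two
systems become isomorphic after tensoring with Fock space (Proposition
\ref{stable}). The second part uses a Poisson process inside Fock space to cut
the line into short intervals. The first part is the harder one, since a type
III semigroup has no units from which to build a copy of Fock space. We
construct approximate creation operators from the fact that a measurement in a
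very short interval reveals almost nothing about the state. These operators
carry a large and uncontrolled momentum, which we cancel by a separate
argument. That cancellation is a real issue: it is impossible in a chiral field
theory.

The pattern of absorption followed by stable uniqueness, and the use of an
approximate intertwining, come from the classification of $C^*$-algebras (see
\cite{rordam}). Cutting at random markers is the method of Keane and
Smorodinsky \cite{keane}, which was applied to Poisson processes in \cite{soo}.
The closest operator algebraic results that we know concern lattices. Bunner
and Jones \cite{bunner} show that anyon chains become isomorphic to tensor
products, with bounded spread, after stabilization. Jones, Sopenko and
Thorngren \cite{jst} obtain such isomorphisms for discretized rational diagonal
conformal field theories. The target of their isomorphisms is a lattice
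algebra, which carries no continuous translations, whereas equivariance under
$\R$ is the main difficulty here. Chirality as an obstruction to tensor
factorization is discussed in \cite{how}.

\section{Background}
\subsection{Product systems}
Let $\alpha$ be an $E_0$-semigroup of $B(H)$. Its \emph{product system}
consists of the spaces
$$E(t)=\{T\in B(H):\alpha_t(A)T=TA\textrm{ for all }A\in B(H)\},$$
with inner product $S^*T=(S,T)1$. Multiplication identifies $E(s)\otimes E(t)$
with $E(s+t)$. Left multiplication identifies $\alpha_t(B(H))'$ with $B(E(t))$,
in such a way that $A\alpha_s(B)$ corresponds to $A\otimes B$. We need two
results of Arveson (\cite{arvfock}; see also Chapters 2 and 3 of
\cite{arvbook}).

\begin{thm}\label{arveson}
Two proper $E_0$-semigroups of type I factors, with product systems $E$ and
$E'$, are cocycle conjugate if and only if there is a Borel family of unitaries
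$v_t:E(t)\to E'(t)$ with $v_{s+t}=v_s\otimes v_t$. Also, every Borel function
$c:(0,\infty)^2\to\mathbb{T}$ satisfying $c(r,s)c(r+s,t)=c(r,s+t)c(s,t)$ has the
form $c(s,t)=f(s)f(t)/f(s+t)$ for a Borel function $f:(0,\infty)\to\mathbb{T}$.
\end{thm}

A normal state $\omega$ is \emph{absorbing} if
$\|\varphi\circ\alpha_t-\omega\|\to0$ as $t\to\infty$ for every normal state
$\varphi$. We say that $\alpha$ is in \emph{standard form} if it has an
absorbing vector state. The CCR flows are in standard form, and every spatial
semigroup is cocycle conjugate to one in standard form \cite{typeII}. If $\xi$
is the vector in question, then $e_tA\xi=\alpha_t(A)\xi$ defines an
\emph{isometric unit}, that is, a strongly continuous semigroup of isometries
$e_t\in E(t)$. On $B(E(t))$, $\omega$ is the vector state of $e_t$. All normal
states agree with $\omega$ on $\bigcap_t\alpha_t(B(H))$, so this intersection
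is $\C1$ and the algebras $\alpha_t(B(H))'$ generate $B(H)$.

\subsection{Nets}
Intervals are bounded and open, and $I^r$ is the open $r$-neighborhood of $I$.

\begin{defn}
A \emph{net} $\A$ consists of a strongly continuous unitary group $U_t$ on a
Hilbert space $H$, with $\gamma_t=\mathrm{Ad}\,U_t$, and von Neumann algebras
$\A(I)\subset B(H)$ which increase with $I$, commute for disjoint intervals,
and satisfy $\gamma_t(\A(I))=\A(I+t)$. It is a \emph{split net} if in addition:
\begin{enumerate}
\item whenever $\overline I\subset J$, there is a type I factor between $\A(I)$
and $\A(J)$;
\item each $\A(I)$ contains a type I$_\infty$ factor with the same identity;
\item $\bigcap_{r>0}\A(-r,r)=\C1$.
\end{enumerate}
An \emph{isomorphism of spread $\epsilon$} from $\A$ to $\B$ is a
$*$-isomorphism $\theta:\bigcup_I\A(I)\to\bigcup_I\B(I)$ which commutes with
translations, is normal on each $\A(I)$, and satisfies
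$\theta(\A(I))\subset\B(I^\epsilon)$ and
$\theta^{-1}(\B(I))\subset\A(I^\epsilon)$ for all $I$.
\end{defn}

We write $\gamma_t$ for the translations of every net. Since the word net is
taken, we refer to directed families as generalized sequences. We always assume
that $H$ has been replaced by $H\otimes\ell^2$. Thus a statement about $\A$ and
$U$ which holds for all vectors of $H$ also holds for all vectors of
$H\otimes K$, for any auxiliary space $K$.

We will use the following observation several times. Let $Q$ be a type I
factor, let $x_n\in Q$ tend weakly to zero, and let $y_n\in Q'$ be bounded.
Then $qx_n\to0$ strongly for every projection $q$ of finite rank in $Q$.
Letting $q$ increase to $1$, we obtain
\begin{equation}\label{weak}
x_ny_n\to0\quad\textrm{weakly}.
\end{equation}

\subsection{Split semigroups}\label{cuts}
We call a proper $E_0$-semigroup $\alpha$ of a factor $M$ \emph{split} if for
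each $t>0$ the inclusion $\alpha_t(M)\subset M$ is split in the sense of
\cite{doplicher}, meaning that it has an intermediate type I factor. This is
automatic if $M$ is of type I. By a theorem of Arveson and Kishimoto \cite{ak},
we may represent $M$ normally on a space $H$ carrying a strongly continuous
unitary group $U$ such that $\alpha_t=\mathrm{Ad}\,U_t$ on $M$ for $t\geq0$.
Put $M_t=\gamma_t(M)$ for $t\in\R$. The \emph{net of $\alpha$} is
$$\A(s,t)=M_s\cap M_t'.$$
If $M$ is of type I, then $\A(s,t)\cong B(E(t-s))$ and
$\A(r,t)=\A(r,s)\,\overline\otimes\,\A(s,t)$. In that case an isometric unit
$e$ determines a translation invariant state on $\bigcup_I\A(I)$, equal on
$\A(0,t)$ to the vector state of $e_t$. We call such a state a \emph{vacuum}.

For each $k\in\mathbb{Z}$ fix a type I factor $N^k$ with
$M_{2^{-k}}\subset N^k\subset M$, taking $N^k=M$ if $M$ is of type I. A
\emph{cut} is a pair $c=(z,k)\in\R\times\mathbb{Z}$, and we put
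$N_c=\gamma_z(N^k)$. We write $c<c'=(z',k')$ if $z+2^{-k}<z'$. Then
$N_{c'}\subset N_c$, and $N(c,c'):=N_c\cap N_{c'}'$ is a type I factor with
\begin{equation}\label{between}
\A(z+2^{-k},z')\subset N(c,c')\subset\A(z,z'+2^{-k'}).
\end{equation}

\begin{lem}
The net of a split semigroup is a split net, and each $N(c,c')$ is of type
I$_\infty$.
\end{lem}
\begin{pf}
Property 1 follows from \eqref{between}. If $N(c,c')=\C1$, then $N_c=N_{c'}$
and so $M_{z+2^{-k}}=M_{z'}$, which is impossible since $\alpha$ is proper.
Hence each $\A(I)$ contains arbitrarily many commuting nontrivial factors. By
\eqref{between}, each $N(c,c')$ is therefore infinite-dimensional, and property
2 follows. Finally, if $A\in\A(-r,r)$ for all $r>0$, then $\gamma_r(A)\in M$
and $\gamma_{-r}(A)\in M'$. Letting $r\to0$ gives $A\in M\cap M'=\C1$. \qed
\end{pf}

\subsection{The Fock net}
Let $\Gamma$ be the symmetric Fock space over $L^2(\R;\ell^2)$, with vacuum
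vector $\Omega$ and vacuum state $\omega_\Omega$. We identify $L^2(\R;\ell^2)$
with the one-particle subspace. The \emph{Fock net} $\F$ assigns to $I$ the
algebra of all operators on the tensor factor $\Gamma(L^2(I;\ell^2))$, and its
translations are the second quantized shifts. We write $P_I\in\F(I)$ for the
projection onto the vacuum of that factor.

Let $\PP$ be the law of a Poisson process on $\R\times Y$ with intensity
$dx\,d\mu$. The Wiener--It\^o isomorphism (see Chapter 18 of \cite{last})
identifies $\Gamma(L^2(\R;L^2(\mu)))$ with $L^2(\PP)$. It takes the vacuum to
the constant function $1$, and it respects translations and the tensor
decompositions over subsets of $\R$. In particular, a bounded function of the
points lying over $I$ acts as an element of $\F(I)$.

\section{Our creation operators}
Throughout this section $\A$ is a split net. For $a\in\A(I)$ and compactly
supported $\Xi\in L^2(\R;H)$, put
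$$T_a\Xi=\int\gamma_x(a)\Xi(x)\,dx.$$
We look for operators $a$ such that $T_a$ behaves like the map which adds one
particle to the system.

\begin{defn}\label{nonchiral}
We say that $\A$ is \emph{non-chiral} if for every $R>0$ there is a generalized
sequence $a_\nu\in\A(0,R)$ such that $T_{a_\nu}\Xi\to0$ weakly and
$\|T_{a_\nu}\Xi\|\to\|\Xi\|$ for every compactly supported $\Xi\in L^2(\R;H)$.
\end{defn}

No bound on $\|a_\nu\|$ is assumed. The following lemma lets us replace such
families by unitaries.

\begin{lem}\label{unitary}
Let $K_0\subset K$ and $K'$ be Hilbert spaces. Let $Y_\nu\in B(K_0,K)$ be a
generalized sequence with $\|(Y_\nu\otimes1)\zeta\|\to\|\zeta\|$ for all
$\zeta\in K_0\otimes K'$. Fix $\eta>0$ and finitely many vectors
$\zeta_i\in K_0\otimes K'$. Then for all sufficiently large $\nu$ there is a
unitary $u\in B(K)$ with $\|((u-Y_\nu)\otimes1)\zeta_i\|<\eta$ for all $i$. If
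all $Y_\nu$ fix a given unit vector, $u$ can be chosen to fix it.
\end{lem}
\begin{pf}
Choose a finite rank projection $q$ on $K_0$ with
$\|((1-q)\otimes1)\zeta_i\|<\eta/3$. By polarization, $qY_\nu^*Y_\nu q\to q$ in
norm. Applying the Gram--Schmidt process to the image of an orthonormal basis of
$qK_0$ gives isometries $u_\nu:qK_0\to K$ with $\|(u_\nu-Y_\nu)q\|\to0$. Extend
them to unitaries. The hypothesis, applied to $((1-q)\otimes1)\zeta_i$, gives
$\limsup\|((u_\nu-Y_\nu)\otimes1)\zeta_i\|\leq2\eta/3$. For the last assertion,
make the fixed vector the first vector of the basis. \qed
\end{pf}

Choose unitaries $v_n\in\A(0,1/n)$ tending weakly to zero, as we may by
property 2. Define a unitary $V_n$ on $L^2(\R;H)$ by
$(V_n\Xi)(x)=\gamma_x(v_n)\Xi(x)$. Let $\mathfrak F$ be the Fourier transform,
with kernel $(2\pi)^{-1/2}e^{-ipx}$, and put
$$m_n(\Xi,\Xi')(p)=\big((\mathfrak FV_n\Xi)(p),(\mathfrak FV_n\Xi')(p)\big).$$
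Fix a unit vector $\Xi_0$, and let $\mu_n$ be the probability density
$m_n(\Xi_0,\Xi_0)$. We show that in the limit this density does not depend on
$\Xi_0$.

\begin{lem}\label{noinfo}
For all $\Xi,\Xi'\in L^2(\R;H)$ we have
$\|m_n(\Xi,\Xi')-(\Xi,\Xi')\mu_n\|_{L^1(\R)}\to0$.
\end{lem}
\begin{pf}
For suitable scalar functions $h_n$ with $|h_n|\leq1$, the norm in question is
$$(\Xi,G_n\Xi')-(\Xi,\Xi')(\Xi_0,G_n\Xi_0),\qquad
G_n=V_n^*\mathfrak F^*h_n\mathfrak FV_n.$$
It therefore suffices to show that every weak limit point $G$ of the
contractions $G_n$ is a scalar.

Let $I$ and $J$ have disjoint closures. Choose $r$ such that $I^{2r}$ and
$J^{2r}$ are disjoint, and a type I factor $Q$ between $\A(J^r)$ and
$\A(J^{2r})$. Let $q$ be a projection of finite rank in $Q$. For $n>1/r$ it
commutes with $1_IV_n^*$, so
$$q1_IG_n1_J=1_IV_n^*\mathfrak F^*h_n\mathfrak F\,qV_n1_J.$$
This tends strongly to zero by dominated convergence, because
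$q\gamma_x(v_n)\to0$ strongly for each $x\in J$. Letting $q$ increase to $1$,
we find $1_IG1_J=0$. Hence $G$ commutes with $L^\infty(\R)$, and it is
multiplication by a function $G(x)\in B(H)$.

For every $J$ and $r$, the operator $1_JG_n1_J$ commutes with $\A(J^r)'$ when
$n>1/r$. Thus $G(x)\in\A(J^r)$ for almost all $x\in J$. Using rational $J$ and
$r$, we conclude from property 3 that $G(x)$ is a scalar almost everywhere.
Finally, $G_n$ commutes with the unitaries $\Xi\mapsto U_t\Xi(\cdot-t)$, so
this scalar function is constant. \qed
\end{pf}

By conditioning on a typical value of $p$ we obtain operators which create a
particle of momentum $p$.

\begin{prop}\label{moving}
Let $r>0$ and $\Delta_r(t)=\max(0,1-3|t|/r)$. There are unitaries
$s_n\in\A(0,r)$ and real numbers $p_n$ such that $s_n\to0$ weakly and
$$e^{-ip_nt}s_n^*\gamma_t(s_n)\to\Delta_r(t)1\quad\textrm{weakly, for almost
every }t.$$
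\end{prop}
\begin{pf}
Let $g$ be the indicator function of $(r/3,2r/3)$, normalized in $L^2$, and let
$g_t=g(\cdot-t)$, so that $(g,g_t)=\Delta_r(t)$. Where $\mu_n(p)>0$, put
$$b=b_n(p)=(2\pi\mu_n(p))^{-1/2}\int g(x)e^{-ipx}\gamma_x(v_n)\,dx.$$
For large $n$ we have $b\in\A(r/4,3r/4)$. For $\xi,\xi'\in H$,
$$e^{-ipt}(b\xi,\gamma_t(b)\xi')
=m_n(g\otimes\xi,g_t\otimes\xi')(p)/\mu_n(p).$$
Regard $p$ as a random variable with density $\mu_n$. For each $l>0$, the
quantities
\begin{equation}\label{three}
\big|\|b\xi\|^2-\|\xi\|^2\big|,\quad
\int_{-l}^l\big|e^{-ipt}(b\xi,\gamma_t(b)\xi')-\Delta_r(t)(\xi,\xi')\big|dt,
\quad|(\xi,b\xi')|^2
\end{equation}
have expectations tending to zero. For the first two this follows from Lemma
\ref{noinfo} and dominated convergence in $t$. By Plancherel's theorem, the
expectation of the third is at most
$\int|g(x)|^2|(\xi,\gamma_x(v_n)\xi')|^2dx$, which tends to zero.

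Any finitely many of the quantities \eqref{three} can thus be made small by one
choice of $n$ and $p$. So there is a generalized sequence $(b_\nu,p_\nu)$ along
which all of them tend to zero. Apply Lemma \ref{unitary} in a type I factor
between $\A(r/4,3r/4)$ and $\A(0,r)$, to finitely many vectors $\xi_i$ and to
the vectors $(U_{-t}\xi_i)_{|t|<l}$ of $H\otimes L^2(-l,l)$. It gives a unitary
$s\in\A(0,r)$ which is close to $b=b_\nu$ on these vectors. Since
$$|(s\xi,\gamma_t(s)\xi')-(b\xi,\gamma_t(b)\xi')|\leq
\|(s-b)\xi\|\,\|\xi'\|+\|b\xi\|\,\|(s-b)U_{-t}\xi'\|,$$
the last two quantities in \eqref{three} stay small when $b$ is replaced by
$s$. Choose $(s_n,p_n)$ so that they are less than $2^{-n}$ for $l=n$ and for
$\xi,\xi'$ among the first $n$ terms of a dense sequence in $H$. The errors are
summable, which gives convergence for almost every $t$. \qed
\end{pf}

We have no control over the momenta $p_n$. Either of the following conditions
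will allow us to cancel them.

\begin{defn}
We say that $\A$ \emph{has classical observables} if every $\A(I)$ contains a
non-scalar self-adjoint $b$ which commutes with $\gamma_t(b)$ for all $t$ near
zero. A \emph{reversal} of $\A$ is either a unitary $\Pi$ with
$\Pi U_t\Pi^*=U_{-t}$ and $\Pi\A(I)\Pi^*=\A(-I)$, or an antiunitary $\Pi$ with
$\Pi U_t\Pi^*=U_t$ and $\Pi\A(I)\Pi^*=\A(I)$, for all $t$ and $I$.
\end{defn}

\begin{lem}\label{flip}
The net of a proper $E_0$-semigroup of a type I factor has classical
observables.
\end{lem}
\begin{pf}
Fix $R>0$. If $J$ has length at most $2R$, use $\gamma_{2R}$ to identify
$\A(J)\vee\A(J+2R)$ with $\A(J)\,\overline\otimes\,\A(J)=B(K\otimes K)$. Let
$F_J$ be the element which flips the two copies of $K$. It is a non-scalar
self-adjoint unitary, and $\gamma_t(F_J)=F_{J+t}$. For $0<t<R$ we have
$$F_{(0,R)}=F_{(0,t)}F_{(t,R)},\qquad
\gamma_t(F_{(0,R)})=F_{(t,R)}F_{(R,R+t)}.$$
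The three flips on the right lie in mutually commuting algebras. Hence
$b=F_{(0,R)}\in\A(0,3R)$ commutes with $\gamma_t(b)$ for $|t|<R$. \qed
\end{pf}

A classical observable can be used as a clock:

\begin{lem}\label{clock}
If $\A$ has classical observables, then every $\A(I)$ contains isometries
$w(p)$, $p\in\R$, such that for each $\xi\in H$,
$$\varpi_t(\xi):=\sup_{p}\|e^{ipt}\gamma_t(w(p))\xi-w(p)\xi\|\to0
\quad\textrm{as }t\to0.$$
\end{lem}
\begin{pf}
Choose a classical observable $b$ in an interval whose closure lies in $I$.
Replacing $b$ by its average over a short range of translations, we may assume
that $t\mapsto\gamma_t(b)$ is norm continuous. Choose $d>0$ so small that the
operators $\gamma_t(b)$, $|t|\leq2d$, commute with each other and lie in
$\A(J)$ for some $J$ with $\overline J\subset I$. Their joint spectrum is a
compact set of continuous paths $\chi:[-2d,2d]\to\R$, and we use the associated
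Borel functional calculus.

We have $\gamma_d(b)\neq b$, since otherwise $b$ would belong both to a type I
factor and to its commutant. Changing the sign of $b$ if necessary, we find a
number $c$ for which the set $\{\chi(0)<c<\chi(d)\}$ has nonzero spectral
projection $q$. On this set let $h(\chi)$ be the first positive time at which
$\chi$ equals $c$. Let $z_p$ correspond to the function which is
$e^{iph(\chi)}$ on this set and zero elsewhere. This function depends only on
$\chi|_{[0,d]}$, and for $|t|\leq d$ the operator $\gamma_t(z_p)$ is the same
function of $\chi(\cdot+t)$.

For $\delta\leq d$ let $q_\delta$ be the projection of the set where $\chi<c$
on $[-\delta,\delta]$ and $\chi>c$ on $[d-\delta,d+\delta]$. On that set,
shifting the path by $|t|\leq\delta$ replaces $h$ by $h-t$. Therefore
$e^{ipt}\gamma_t(z_p)q_\delta=z_pq_\delta$. By continuity of the paths,
$q_\delta$ increases to $q$ as $\delta\to0$.

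There is a type I factor in $\A(I)$ which contains $q$ together with a type
I$_\infty$ factor commuting with $q$. In it $q$ has infinite rank, so there is
an isometry $v\in\A(I)$ with $qv=v$. The operators $w(p)=z_pv$ are isometries,
and
$$\varpi_t(\xi)\leq\|(\gamma_t(v)-v)\xi\|+2\|(q-q_{|t|})v\xi\|.$$
The right side tends to zero with $t$. \qed
\end{pf}

\begin{prop}\label{rest}
If $\A$ has a reversal or has classical observables, then $\A$ is non-chiral.
\end{prop}
\begin{pf}
Fix $R>0$, let $r<R/8$, and take $s_n$ and $p_n$ from Proposition \ref{moving}.
For any isometries $w_n\in\A(4r,R)$, the products $a_n=s_nw_n$ tend weakly to
zero by \eqref{weak}. We claim that for almost every $t$,
\begin{equation}\label{kernel}
a_n^*\gamma_t(a_n)-\Delta_r(t)e^{ip_nt}w_n^*\gamma_t(w_n)\to0\quad
\textrm{weakly}.
\end{equation}
For $|t|\leq r$ this follows from Proposition \ref{moving} and \eqref{weak},
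since $s_n$ and $\gamma_t(s_n)$ lie in $\A(-r,2r)$ while $w_n$ and
$\gamma_t(w_n)$ lie in $\A(3r,R+r)$. For $t>r$, the factor $s_n^*$ is localized
at a positive distance to the left of the other three factors of
$a_n^*\gamma_t(a_n)$, so the product tends weakly to zero by \eqref{weak}. For
$t<-r$ the same applies to $\gamma_t(s_n)$. This proves \eqref{kernel}.

Let $\Xi$ have compact support. By dominated convergence $T_{a_n}\Xi\to0$
weakly, and we may use \eqref{kernel} under the integral sign in
$$\|T_{a_n}\Xi\|^2=\iint\big(\Xi(x),\gamma_x(a_n^*\gamma_t(a_n))\Xi(x+t)\big)
\,dx\,dt.$$

If $\Pi$ is a reversal, take $w_n=\gamma_{5r}(\Pi s_n\Pi^*)$. For either kind
of reversal, $e^{ip_nt}w_n^*\gamma_t(w_n)\to\Delta_r(t)1$ weakly for almost
every $t$. With $C_r=\int\Delta_r^2$, we obtain
$$\lim_nC_r^{-1}\|T_{a_n}\Xi\|^2
=C_r^{-1}\int\Delta_r(t)^2\,(\Xi,\Xi(\cdot+t))\,dt,$$
which tends to $\|\Xi\|^2$ as $r\to0$.

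If $\A$ has classical observables, take $w_n=w(p_n)$, where
$w(p)\in\A(R/2,R)$ is given by Lemma \ref{clock} and does not depend on $r$.
With $C_r=\int\Delta_r$, the quantity
$\limsup_n\big|C_r^{-1}\|T_{a_n}\Xi\|^2-\|\Xi\|^2\big|$ is at most
$$\sup_{|t|\leq r}\int\|\Xi(x)\|\Big(\|\Xi(x+t)-\Xi(x)\|+
\varpi_t(U_{-x}\Xi(x))\Big)dx.$$
Since $\varpi_t(\xi)\leq2\|\xi\|$, this tends to zero as $r\to0$.

In both cases, given finitely many vectors and a tolerance, we choose first $r$
and then $n$. The operators $C_r^{-1/2}a_n$ so obtained form the generalized
sequence required in Definition \ref{nonchiral}. \qed
\end{pf}

\section{Absorption of the Fock net}
Let $\A$ be a split net, and let $\CC=\A\otimes\F$ be the net with
$\CC(I)=\A(I)\,\overline\otimes\,\F(I)$. We will construct automorphisms of
$\CC$ which move the particles of $\F$ into $\A$. Each is a product of copies
of one unitary over a random family of intervals. The randomness comes from an
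unused part of $\F$, and it is what makes the automorphism commute with
translations.

Fix $m\in\mathbb{N}$, $\lambda>0$ and $0<L<\rho<1$. Identify the factor of
$\Gamma$ belonging to the $(m+1)$st coordinate of $\ell^2$ with $L^2(\PP)$,
where $\PP$ is the law of a Poisson set $Z\subset\R$ of intensity $\lambda$.
Put
$$X=\{z+jL:\ z\in Z,\ j\in\mathbb{Z}_{\geq0},\ (j+1)L\leq\rho,\
Z\cap(z,z+(j+1)L)=\emptyset\}.$$
This random set is stationary, the \emph{cells} $(x,x+L)$ for $x\in X$ are
disjoint, and whether $x\in X$ depends only on $Z\cap(x-\rho,x+\rho)$. Let
$\Gamma_L=\Gamma(L^2((0,L);\C^m))$, and let $u$ be a unitary in
$\A(0,L)\,\overline\otimes\,B(\Gamma_L)$. For an interval $S$ define
$$W(S)=\prod_{x\in X\cap S}\gamma_x(u).$$
This is a unitary-valued function of $Z$, and hence a unitary in $\CC(S^\rho)$.

The unitaries $W(S)$ commute with each other, they multiply when $S$ is
subdivided, and $\gamma_t(W(S))=W(S+t)$. It follows that
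$$\Phi(y)=W(S)^*yW(S)\qquad(y\in\CC(I),\ S\supset I^\rho)$$
does not depend on $S$. Thus $\Phi$ is an automorphism of $\CC$ of spread
$2\rho$, whose inverse is obtained from $u^*$. We call $(\Phi,W)$ a
\emph{circuit of size $\rho$}.

\begin{lem}\label{oneparticle}
Suppose $\A$ is non-chiral. Let $\rho,\eta\in(0,1)$ and let $S$ be an interval.
Fix finitely many unit vectors $\xi\in H$, and finitely many unit vectors
$g\in L^2(\R;\C^m)$ whose supports have their $1$-neighborhoods in $S$. There
is a circuit of size $\rho$ such that for all these vectors and all intervals
$S'\subset S$,
$$\|(W(S')-1)(\xi\otimes\Omega)\|<\eta,\qquad
\mathrm{dist}\big(W(S)(\xi\otimes g),\,H\otimes\Omega\big)<3\eta.$$
If $\A$ is the net of a semigroup of a type I factor and $\omega$ is a vacuum,
we can arrange that $\Phi$ preserves $\omega\otimes\omega_\Omega$.
\end{lem}
\begin{pf}
Let $D=(\kappa L,(1-\kappa)L)$, where $0<\kappa<1/2$. A given point $y$ lies in
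the closure of a cell if $Z$ meets $(y-\rho+L,y)$ and misses $[y,y+L)$. Since
$X$ has intensity at most $1/L$, it follows that
$$\PP(y\notin X+D)\leq e^{-\lambda(\rho-L)}+\lambda L+2\kappa.$$
Choose $\lambda$, then $L$ and $\kappa$, so that this is less than $\eta^2$.
Put $g_x=1_{D+x}\,g$ and $g_X=\sum_{x\in X\cap S}g_x=1_{X+D}\,g$. Then $g-g_X$
has norm less than $\eta$ in $L^2(\PP;L^2(\R;\C^m))$.

Take $m$ operators $a^1,\ldots,a^m$ from the generalized sequence in Definition
\ref{nonchiral}, with $R=\kappa L/2$, and put $T\Xi=\sum_iT_{a^i}\Xi_i$ for
$\Xi=(\Xi_1,\ldots,\Xi_m)$. Because $T_{a_\nu}\Xi_i\to0$ weakly, we can make
any finite set of cross terms small by choosing the $a^i$ successively. This
gives a generalized sequence of such maps $T$ with
\begin{equation}\label{isometric}
\|\xi'+T\Xi\|^2\to\|\xi'\|^2+\|\Xi\|^2
\end{equation}
for all $\xi'\in H$ and all compactly supported $\Xi\in L^2(\R;H\otimes\C^m)$.

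Let $\mathfrak h=\C\Omega\oplus L^2(D;\C^m)\subset\Gamma_L$, and define
$Y:H\otimes\mathfrak h\to H\otimes\Gamma_L$ by
$$Y(\xi'\otimes\Omega+\Xi)=(\xi'+T\Xi)\otimes\Omega.$$
Choose a type I factor $Q$ between $\A(\kappa L,(1-\kappa/2)L)$ and $\A(0,L)$.
Each $Y$ commutes with $Q'$. By \eqref{isometric} and Lemma \ref{unitary}, far
enough along the generalized sequence there is a unitary
$u\in Q\,\overline\otimes\,B(\Gamma_L)$ for which the functions
$$d_0(x)=\|(u-Y)(U_{-x}\xi\otimes\Omega)\|,\qquad
d_1(x)=\|(u-Y)(U_{-x}\xi\otimes1_D\,g(\cdot+x))\|$$
are as small as we please in $L^2(S)$. Here we have used $L^2(S)$ as an
auxiliary space. Using $L^2(\PP)$ as an auxiliary space in \eqref{isometric},
we may also assume that $T(\xi\otimes(g-g_X))$ has norm less than $\eta$ in
$L^2(\PP;H)$.

Form the circuit from $u$, and fix $Z$. The set $X\cap S$ has at most
$n_0=1+|S|/L$ points. We have
\begin{equation}\label{err0}
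\|(W(S')-1)(\xi\otimes\Omega)\|\leq\sum_{x\in X\cap S}d_0(x).
\end{equation}
Since $T$ commutes with translations,
$\|\gamma_x(u)(\xi\otimes g_x)-T(\xi\otimes g_x)\otimes\Omega\|=d_1(x)$. The
vector $\xi\otimes g_x$ has no particles in any other cell $(x',x'+L)$, so
$\gamma_{x'}(u)$ moves it by at most $d_0(x')$. Summing over $x$ gives
\begin{equation}\label{err1}
\|W(S)(\xi\otimes g_X)-T(\xi\otimes g_X)\otimes\Omega\|\leq
\sum_{x\in X\cap S}\big(d_1(x)+n_0d_0(x)\big).
\end{equation}
For any function $d\geq0$, the expectation of $(\sum_{X\cap S}d(x))^2$ is at
most $n_0L^{-1}\int_Sd^2$. We can therefore choose $u$ so that the right sides
of \eqref{err0} and \eqref{err1} have norm less than $\eta$ in $L^2(\PP)$. This
proves the first estimate. It also shows that $W(S)(\xi\otimes g)$ is within
$3\eta$ of $T(\xi\otimes g)\otimes\Omega$. The latter does not depend on $Z$,
so as a vector of $H\otimes\Gamma$ it lies in $H\otimes\Omega$.

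If $\omega$ is the vacuum of a unit $e$, take $Q=\A(0,L)=B(E(L))$ and choose
$u$ to fix $e_L\otimes\Omega$. Then every $W(I)$ fixes the vacuum vector in the
irreducible representation of $\CC(I^\rho)$, so $\Phi$ preserves
$\omega\otimes\omega_\Omega$. \qed
\end{pf}

\begin{prop}\label{cooling}
If $\A$ is non-chiral, there is a generalized sequence of circuits
$(\Phi_\nu,W_\nu)$, with sizes tending to zero, such that for every interval
$J$ and every $\xi\in H$,
$$W_\nu(J)(\xi\otimes\Omega)\to\xi\otimes\Omega\qquad\textrm{and}\qquad
\Phi_\nu(P_J)\to1\textrm{ strongly}.$$
\end{prop}
\begin{pf}
Direct the data of Lemma \ref{oneparticle} by letting $\rho$ and $\eta$
decrease and the rest increase. The first assertion is immediate. Since $P_J$
fixes $H\otimes\Omega$, the lemma also gives $\Phi_\nu(P_J)\zeta\to\zeta$ for
every $J$ when $\zeta=\xi\otimes\Omega$ or $\zeta=\xi\otimes g$, where $g$ has
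compact support and takes values in some $\C^m$.

Now let $\zeta$ be the tensor product of $\xi$ with the $k$-particle vector
formed from unit vectors $g_1,\ldots,g_k$ of this kind with disjoint supports.
Such vectors are total in $H\otimes\Gamma$. Choose $d$ so that the supports are
more than $3d$ apart, and subdivide $J$ into finitely many intervals $O$ of
length less than $d$. Eventually $\Phi_\nu(P_O)\in\CC(O^d)$, and $O^d$ meets at
most one of the supports. On $\CC(O^d)$ the vector functional of $\zeta$
therefore agrees with that of $\xi\otimes\Omega$ or of some $\xi\otimes g_i$.
Hence $(\zeta,\Phi_\nu(1-P_O)\zeta)\to0$. Since $1-P_J\leq\sum_O(1-P_O)$, we
conclude that $\Phi_\nu(P_J)\zeta\to\zeta$. \qed
\end{pf}

We now compose infinitely many circuits.

\begin{thm}\label{absorb}
For a split net $\A$ the following are equivalent:
\begin{enumerate}
\item $\A$ has classical observables.
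\item $\A$ is non-chiral.
\item For every $\epsilon>0$ there is an isomorphism
$\theta:\A\to\A\otimes\F$ of spread $\epsilon$.
\end{enumerate}
These conditions hold if $\A$ has a reversal, and they hold if $\A$ is the net
of a proper $E_0$-semigroup of a type I factor. In the latter case, given a
vacuum $\omega$, we can arrange that
$(\omega\otimes\omega_\Omega)\circ\theta=\omega$.
\end{thm}
\begin{pf}
If (3) holds, the projections $\theta^{-1}(1\otimes P_J)$ commute with all
their translates, which gives (1). In view of Lemma \ref{flip} and Proposition
\ref{rest}, it remains to prove that (2) implies (3), and the statement about
$\omega$.

Let $J_n=(-n,n)$ and $P_n=P_{J_{n+1}}$. Let $\{\zeta_i\}$ be dense in the unit
ball of $H\otimes\Gamma$. Let $\{a_j\}$ be a sequence which contains a strongly
dense subset of the unit ball of each $\A(J_n)$. We choose circuits $\Phi_n$ of
spread $2^{-n}\epsilon$ so that $\Psi_n=\Phi_1\circ\cdots\circ\Phi_n$
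satisfies, for $i,j\leq n$,
\begin{align}
\|(1-\Psi_n(P_n))\zeta_i\|&<2^{-n},\label{A}\\
|(\zeta_i,(\Psi_{n+1}(a)-\Psi_n(a))\zeta_j)|&\leq2^{2-n}\|a\|
&&\textrm{for all }a\in\A(J_n),\label{B}\\
\|(\Psi_{n+1}(a_j)-\Psi_n(a_j))\zeta_i\|&\leq2^{1-n}
&&\textrm{if }a_j\in\A(J_n).\label{Cc}
\end{align}

Proposition \ref{cooling} provides $\Phi_1$ satisfying \eqref{A}. Suppose
$\Psi_n$ satisfies \eqref{A}, and try $\Phi_{n+1}=\Phi_\nu$. Being normal,
$\Psi_n$ is strongly continuous on bounded subsets of each $\CC(I)$. So
\eqref{A} holds for $n+1$ when $\nu$ is large. Also for large $\nu$, the
unitary $W=W_\nu(J_n^{1/2})$ lies in $\CC(J_{n+1})$ and implements $\Phi_\nu$
on $\CC(J_n)$. The range of $P_n$ is generated from $H\otimes\Omega$ by the
commutant of $\CC(J_{n+1})$, so $(W-1)P_n\to0$ strongly. For $a\in\A(J_n)$,
which commutes with $P_n$, it follows that $(aW-Wa)P_n\to0$ strongly. By
\eqref{A}, for large $\nu$ we therefore have
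$$\|(\Psi_n(W)-1)\zeta_i\|<2^{1-n},\qquad
\|\Psi_n(a_jW-Wa_j)\zeta_i\|<2^{1-n}$$
for the relevant $i$ and $j$. Since $\Psi_{n+1}(a)=\Psi_n(W^*aW)$, these give
\eqref{B} and \eqref{Cc}. This completes the induction.

By \eqref{B}, $\Psi_n(a)$ has a weak limit $\theta(a)$ for each $a\in\A(I)$,
and each matrix coefficient converges uniformly on the unit ball of $\A(I)$.
Hence $\theta$ is normal on $\A(I)$. It is unital and $*$-preserving, commutes
with translations, and maps $\A(I)$ into $\CC(I^\epsilon)$. By \eqref{Cc},
$\Psi_n(a_j)\to\theta(a_j)$ strongly, so $\theta(aa_j)=\theta(a)\theta(a_j)$.
By normality $\theta$ is multiplicative. It is injective because each $\A(I)$
lies in a factor on which $\theta$ is normal.

To prove surjectivity, let $y\in\CC(I)$ and put
$$c_n=(\mathrm{id}\otimes\omega_\Omega)(\Psi_n^{-1}(y))\in\A(I^\epsilon).$$
For large $n$ we have $P_n\Psi_n^{-1}(y)P_n=c_nP_n$, so
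$$\Psi_n(P_n)\,y\,\Psi_n(P_n)=\Psi_n(c_n)\Psi_n(P_n).$$
By \eqref{A}, $\Psi_n(P_n)\to1$ strongly. As $\|c_n\|\leq\|y\|$, it follows
that $\Psi_n(c_n)\to y$ strongly. The uniform convergence noted above now gives
$\theta(c_n)\to y$ weakly. If $c\in\A(I^\epsilon)$ is a weak limit point of
$\{c_n\}$, then $\theta(c)=y$. Thus $\theta$ is an isomorphism of spread
$\epsilon$.

Finally, given a vacuum, we may take every $\Phi_n$ to preserve
$\omega\otimes\omega_\Omega$. This state is normal on each $\CC(I)$, so
$(\omega\otimes\omega_\Omega)\circ\theta=\omega$. \qed
\end{pf}

{\bf Remark:} The conditions of the theorem fail if $U$ has a positive
generator and an invariant vector $\xi$ which separates each $\A(I)$, as in a
chiral conformal field theory. Indeed, for $b=\theta^{-1}(1\otimes P_J)$ the
function $(b\xi,U_tb\xi)=(\xi,b\gamma_t(b)\xi)$ would be real. The spectral
measure of $b\xi$ would then be symmetric and supported in $[0,\infty)$, hence
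concentrated at $0$. This would force $\gamma_t(b)=b$ for all $t$, which is
false.

\section{Comparison theory for split semigroups}
We now show that a copy of the Fock net is all that is needed to compare two
split semigroups.

\begin{prop}\label{stable}
Let $\A$ and $\B$ be the nets of split semigroups $\alpha$ and $\beta$. For
every $\delta>0$ there is an isomorphism $\Theta:\A\otimes\F\to\B\otimes\F$ of
spread $4\delta$. If both factors are of type I and vacua $\omega_\alpha$ and
$\omega_\beta$ are given, we can arrange that
$(\omega_\beta\otimes\omega_\Omega)\circ\Theta=\omega_\alpha\otimes\omega_\Omega$.
\end{prop}
\begin{pf}
We first attach a product system to the cuts of Section \ref{cuts}. Let $\pi_k$
be an irreducible normal representation of $N^k$ on a space $H_k$. For
$c=(z,k)<c'=(z',k')$ put
$$E^\alpha(c,c')=\{T\in B(H_{k'},H_k):\pi_k(\gamma_{z'-z}(A))T=T\pi_{k'}(A)
\textrm{ for all }A\in N^{k'}\}.$$
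As for ordinary product systems, this is a Hilbert space, and composition
identifies $E^\alpha(c,c')\otimes E^\alpha(c',c'')$ with $E^\alpha(c,c'')$.
Left multiplication through $\pi_k\circ\gamma_{-z}$ identifies $N(c,c')$ with
$B(E^\alpha(c,c'))$, compatibly with these tensor decompositions and with
translations.

The space $E^\alpha(c,c')$ is infinite-dimensional and depends only on
$(k,k',z'-z)$. It has an orthonormal basis which is a Borel function of these
data. To see this, let $q$ be a minimal projection of $N^{k'}$ and $\xi$ a unit
vector in the range of $\pi_{k'}(q)$. Then $T\mapsto T\xi$ is a unitary onto
the range of the projection $\pi_k(\gamma_{z'-z}(q))$, which is strongly
continuous in $z'-z$, and we apply the Gram--Schmidt process. Doing the same
for $\beta$ and matching the bases, we obtain unitaries
$$V(c,c'):E^\alpha(c,c')\to E^\beta(c,c')$$
which are Borel functions of $(k,k',z'-z)$. When vacua are given, these spaces
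are the fibers of the usual product systems, and we start each basis with the
unit.

Identify $\Gamma$ with $L^2(\PP)$, where $\PP$ is the law of a Poisson set $Z$
of unit intensity in $\R\times(0,\infty)$. Call $z\in\R$ a \emph{marker} if it
is the first coordinate of the lowest point of $Z$ in some strip
$(x,x+\delta)\times(0,\infty)$. Almost surely, every interval of length
$\delta$ contains a marker. The markers are also locally finite, because the
heights of these lowest points are bounded when $x$ is bounded. Whether $z$ is
a marker depends only on the points over $(z-\delta,z+\delta)$. Turn each
marker $z$ into a cut $(z,k)$, where $k$ is the least integer for which
$2^{-k}$ is less than the distance to the next marker. For marker cuts $c<c'$,
let $V_Z(c,c')$ be the tensor product of the unitaries $V$ over the consecutive
pairs of marker cuts from $c$ to $c'$.

Let $I=(s,t)$. Let $c$ be the last marker cut before $s-2\delta$, and $c'$ the
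first after $t+\delta$. Write $Z_I$ for the part of $Z$ over $I$, and $Z'$ for
the part over $I^{4\delta}\setminus I$. The cuts $c$ and $c'$ depend only on
$Z'$, the unitary $V_Z(c,c')$ depends only on $(Z_I,Z')$, and by
\eqref{between},
$$\A(I)\subset N(c,c')\subset\A(I^{4\delta}).$$
Let $\D_I^\alpha$ be the von Neumann algebra of bounded measurable functions
$$Z'\mapsto y(Z')\in N(c,c')\,\overline\otimes\,\F(I)
=B\big(E^\alpha(c,c')\otimes L^2(\PP_I)\big),$$
where $\PP_I$ is the law of $Z_I$. Then
\begin{equation}\label{sandwich}
(\A\otimes\F)(I)\subset\D_I^\alpha\subset(\A\otimes\F)(I^{4\delta}),
\end{equation}
and similarly for $\beta$. For fixed $Z'$, multiplication by the function
$Z_I\mapsto V_Z(c,c')$ is a unitary from $E^\alpha(c,c')\otimes L^2(\PP_I)$
onto $E^\beta(c,c')\otimes L^2(\PP_I)$. Conjugation by this measurable family
of unitaries is a normal $*$-isomorphism $\Theta_I:\D_I^\alpha\to\D_I^\beta$.

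We claim that $\Theta_J$ extends $\Theta_I$ when $J\supset I^{4\delta}$. If $d$
and $d'$ are the cuts belonging to $J$, then $d<c<c'<d'$ and
$$V_Z(d,d')=V_Z(d,c)\otimes V_Z(c,c')\otimes V_Z(c',d').$$
The two outer factors do not depend on $Z_I$. Once the points outside $I$ are
fixed, they are therefore constant unitaries, while an element of $\D_I^\alpha$
acts only on $E^\alpha(c,c')\otimes L^2(\PP_I)$. So the outer factors cancel in
the conjugation, which proves the claim.

The maps $\Theta_I$ thus define a $*$-isomorphism $\Theta$, of spread $4\delta$
by \eqref{sandwich}. It commutes with translations because the markers and the
unitaries $V$ are covariant. When vacua are given, $V_Z(c,c')$ takes unit to
unit for every $Z$, which gives the last assertion. \qed
\end{pf}

\begin{thm}\label{ornstein}
Let $\A$ and $\B$ be non-chiral nets of split semigroups, for example the nets
of any two proper $E_0$-semigroups of type I factors. Then for every
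$\epsilon>0$ there is an isomorphism $\theta:\B\to\A$ of spread $\epsilon$. If
both factors are of type I and vacua are given, we can arrange that
$\omega_\alpha\circ\theta=\omega_\beta$.
\end{thm}
\begin{pf}
Compose isomorphisms $\B\to\B\otimes\F\to\A\otimes\F\to\A$ of spread
$\epsilon/3$, given by Theorem \ref{absorb} and Proposition \ref{stable}. \qed
\end{pf}

\section{$E_0$-semigroups obtained by restriction}
It remains to pass from the local algebras back to the semigroups.

\begin{prop}\label{restrict}
Let $\alpha$ be a split semigroup of a factor $M$ whose net $\A$ is non-chiral,
and let $\beta$ be a proper $E_0$-semigroup of a type I factor. For every
$\epsilon>0$, $\alpha$ is shift equivalent with lag $2\epsilon$ to a cocycle
perturbation of $\beta$. If $M$ is of type I and both semigroups are in
standard form, then $\alpha$ is shift equivalent with lag $2\epsilon$ to
$\beta$.
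\end{prop}
\begin{pf}
Let $\theta:\B\to\A$ be given by Theorem \ref{ornstein}, and put
$Q_t=\theta(\B(0,t))$. This is a type I factor contained in
$\A(-\epsilon,t+\epsilon)$. Let $N$ be the von Neumann algebra generated by
$M_\epsilon$ and all the $Q_t$, so that
$$M_\epsilon\subset N\subset M_{-\epsilon}.$$
For $t>0$ the algebra $N_t=\gamma_t(N)$ is generated by $M_{t+\epsilon}$ and
the algebras $\theta(\B(t,l))$, $l>t$. Hence $N_t\subset N$, and $N_t$ commutes
with $Q_t$.

We claim that $N=Q_t\vee N_t$. The right side contains every $Q_l$, since
$\B(0,l)=\B(0,t)\vee\B(t,l)$ for $l>t$. To see that it contains $M_\epsilon$,
choose a type I factor $Q$ between $M_{t+2\epsilon}$ and $M_{t+\epsilon}$. Then
$M_\epsilon$ is generated by $Q\subset N_t$ and by
$$M_\epsilon\cap Q'\subset\A(\epsilon,t+2\epsilon)\subset Q_{t+3\epsilon}.$$
This proves the claim.

We may therefore write $H=K\otimes K'$ with $Q_t=B(K)\otimes1$,
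$N_t=1\otimes\mathcal Z$ and $N'=1\otimes\mathcal Z'$. Take $t=3\epsilon$. The
inclusions $N_t\subset M_{2\epsilon}\subset M_\epsilon\subset N$ show that
there is a type I factor between $N_t$ and $N$. Consequently
$x\otimes y\mapsto xy$ extends to an isomorphism of
$\mathcal Z\,\overline\otimes\,\mathcal Z'$ onto $\mathcal Z\vee\mathcal Z'$.
Injectivity of this map forces $\mathcal Z$ to be a factor. Then
$\mathcal Z\,\overline\otimes\,\mathcal Z'\cong B(K')$, so $\mathcal Z$ is of
type I. Thus $N$ is a type I factor, and $N\cap N_t'=Q_t$ for all $t>0$.

Let $E$ and $E'$ be the product systems of $\beta$ and $\gamma|_N$. The map
$\theta$ takes $\B(0,t)=B(E(t))$ onto $Q_t=B(E'(t))$, so it is implemented by a
unitary $v_t$, unique up to a phase. Since $\theta$ is normal on each
$\B(0,l)$, it takes Borel families of matrix units to Borel families, and we
may choose $v_t$ to be Borel in $t$. Since $\theta$ commutes with translations,
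$v_{s+t}$ and $v_s\otimes v_t$ implement the same isomorphism. Hence
$v_{s+t}=c(s,t)v_s\otimes v_t$ for a Borel function $c$, which satisfies the
identity in Theorem \ref{arveson} by associativity. By that theorem we can
remove $c$, and $\gamma|_N$ is cocycle conjugate to $\beta$. The factor
$N_\epsilon$ lies between $\alpha_{2\epsilon}(M)$ and $M$, and the restriction
of $\alpha$ to it is conjugate to $\gamma|_N$. This proves the first assertion.

Suppose both semigroups are in standard form, with $\beta$ acting on
$B(H_\beta)$. Choose $\theta$ to respect the vacua given by the absorbing
states. The algebra $\B_+=\bigcup_t\B(0,t)$ is weakly dense in $B(H_\beta)$.
Likewise $M_\epsilon$ is generated by the algebras $\A(\epsilon,t)$, so $N$ is
generated by $\theta(\B_+)$. Thus $\sigma=\gamma_\epsilon\circ\theta$ is a
factor representation of $\B_+$ which generates $N_\epsilon\subset M$, and the
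state $\omega_\beta=\omega_\alpha\circ\sigma$ is normal in it. It is therefore
quasi-equivalent to the GNS representation of $\omega_\beta$, which is the
given representation on $H_\beta$. So $\sigma$ extends to an isomorphism of
$B(H_\beta)$ onto $N_\epsilon$, and this isomorphism intertwines $\beta$ and
$\alpha$. \qed
\end{pf}

Our main result now follows.

\begin{thm}\label{main}
Let $\alpha$ and $\beta$ be proper $E_0$-semigroups of $B(H_1)$ and $B(H_2)$,
and let $\epsilon>0$. Then $\alpha$ is shift equivalent with lag $\epsilon$ to
a cocycle perturbation of $\beta$. That is, there is an $\alpha$-invariant type
I factor $N$ with
$$\alpha_\epsilon(B(H_1))\subset N\subset B(H_1)$$
such that $\alpha|_N$ is cocycle conjugate to $\beta$. If $\alpha$ and $\beta$
are in standard form, $N$ can be chosen so that $\alpha|_N$ is conjugate to
$\beta$.
\end{thm}
\begin{pf}
The net of $\alpha$ is non-chiral by Theorem \ref{absorb}, so Proposition
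\ref{restrict} applies. \qed
\end{pf}

We record two consequences. The first says that even a type III semigroup has,
after perturbation, a stationary state in which past and future are exactly
independent across any gap of length $\epsilon$.

\begin{cor}
Let $\epsilon>0$. Every proper $E_0$-semigroup of $B(H)$ has a cocycle
perturbation $\alpha$ with an absorbing state $\omega$ such that
$\omega(AB)=\omega(A)\omega(B)$ whenever $t>0$, $A\in\alpha_t(B(H))'$ and
$B\in\alpha_{t+\epsilon}(B(H))$.
\end{cor}
\begin{pf}
By Theorem \ref{main} and the symmetry of Definition \ref{shift}, some
perturbation $\alpha$ restricts to a CCR flow on a factor
$N\supset\alpha_\epsilon(B(H))$. Let $\omega_0$ be the Fock vacuum state of
$N$. It is absorbing for $\alpha|_N$, so $\omega=\omega_0\circ\alpha_\epsilon$
is absorbing for $\alpha$. We have
$\alpha_\epsilon(A)\in N\cap\alpha_{t+\epsilon}(N)'$ and
$\alpha_\epsilon(B)\in\alpha_{t+\epsilon}(N)$, and $\omega_0$ is a product
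state for this pair of factors. \qed
\end{pf}

Two $E_0$-semigroups are \emph{paired} in the sense of Powers and Robinson
\cite{robinson} if they are the backward and forward halves of one automorphism
group of $B(H_1\otimes H_2)$. This happens only when their product systems are
anti-isomorphic (see Chapter 3 of \cite{arvbook}). The obstruction vanishes if
we insert a buffer which is emptied in time $\epsilon$:

\begin{cor}
Let $\alpha$, $\beta$ and $\epsilon$ be as in Theorem \ref{main}. There are a
Hilbert space $K$ and a weakly continuous automorphism group $\gamma$ of
$B(H_1\otimes K\otimes H_2)$ such that for $t\geq0$,
$$\gamma_{-t}(A\otimes1\otimes1)=\alpha_t(A)\otimes1\otimes1,\qquad
\gamma_t(1\otimes1\otimes B)=1\otimes1\otimes\beta_t(B),$$
and $\gamma_\epsilon$ maps $1\otimes B(K)\otimes1$ into
$1\otimes1\otimes B(H_2)$.
\end{cor}
\begin{pf}
Implement $\alpha_t$ by $U_{-t}$, for a unitary group $U$ on $H_1\otimes H'$.
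Then $\mathrm{Ad}\,U_t$ restricts to a proper $E_0$-semigroup of $B(H')$. By
Theorem \ref{main}, its perturbation by some cocycle $u_t\in B(H')$ is shift
equivalent with lag $\epsilon$ to $\beta$. Let $\gamma$ be the group with
$\gamma_t=\mathrm{Ad}(u_tU_t)$ for $t\geq0$. Since $u_t$ commutes with
$B(H_1)$, $\gamma_{-t}$ still restricts to $\alpha_t$. The invariant subfactor
of $B(H')$ on which $\gamma$ is conjugate to $\beta$ gives the decomposition
$H'=K\otimes H_2$. \qed
\end{pf}

We can also say exactly which semigroups of other factors belong to the same
class.

\begin{thm}\label{general}
For a proper $E_0$-semigroup $\alpha$ of a factor $M$, the following are
equivalent:
\begin{enumerate}
\item For every $\epsilon>0$, $\alpha$ is shift equivalent with lag $\epsilon$
to some $E_0$-semigroup of a type I factor.
\item For every $\epsilon>0$ and every proper $E_0$-semigroup $\beta$ of a type
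I factor, $\alpha$ is shift equivalent with lag $\epsilon$ to a cocycle
perturbation of $\beta$.
\item $\alpha$ is split, and for every $r>0$ there is a non-scalar self-adjoint
$b\in M\cap\alpha_r(M)'$ which commutes with $\alpha_t(b)$ for all sufficiently
small $t>0$.
\end{enumerate}
\end{thm}
\begin{pf}
Theorem \ref{absorb} and Proposition \ref{restrict} show that (3) implies (2),
which implies (1). Assume (1), and let $N$ be an invariant type I factor
between $\alpha_\epsilon(M)$ and $M$. Its existence for all $\epsilon$ shows
that $\alpha$ is split. The semigroup $\alpha|_N$ is proper, since otherwise
$\alpha_\epsilon(M)\subset N=\alpha_t(N)\subset\alpha_t(M)$ for all $t$. By
Lemma \ref{flip}, there is an element $b$ as in (3) in
$N\cap\alpha_\epsilon(N)'\subset M\cap\alpha_{2\epsilon}(M)'$. \qed
\end{pf}

In a two-dimensional quantum field theory, the space translations $U_t$,
$t\geq0$, map the algebra $M$ of the right wedge into itself. This algebra is
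typically a factor of type III$_1$. The split property for wedges implies that
the resulting semigroup is split. It is a standard hypothesis for massive
theories \cite{muger}, and it holds for the massive free scalar field
\cite{buchholz}. Given wedge duality, the two alternatives below are parity and
time reversal.

\begin{cor}\label{qft}
Let $M\subset B(H)$ be a factor and $U$ a strongly continuous unitary group
such that $U_tMU_t^*\subset M$ is a proper split inclusion for all $t>0$.
Suppose there is a unitary $\Pi$ with $\Pi M\Pi^*=M'$ and
$\Pi U_t\Pi^*=U_{-t}$, or an antiunitary $\Pi$ with $\Pi M\Pi^*=M$ and
$\Pi U_t\Pi^*=U_t$. Then for every $\epsilon>0$ there is a type I factor $N$
with
$$U_\epsilon MU_\epsilon^*\subset N\subset M\qquad\textrm{and}\qquad
U_tNU_t^*\subset N\textrm{ for all }t\geq0.$$
The resulting $E_0$-semigroup of $N$ can be taken in any prescribed proper
cocycle conjugacy class, for instance that of the CCR flow of rank one.
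\end{cor}
\begin{pf}
The operator $\Pi$ is a reversal of the net $M_s\cap M_t'$. Apply Propositions
\ref{rest} and \ref{restrict}. \qed
\end{pf}

We close with a question. The remark after Theorem \ref{absorb} shows that a
split net need not be non-chiral. In a massive theory, however, the split
property for wedges holds in a representation with an invariant vacuum vector,
and one expects this to exclude chirality. We do not know whether the symmetry
$\Pi$ in Corollary \ref{qft} can be replaced by the existence of such a vector.

\end{document}
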